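\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ept}{\varepsilon_{\theta}}
\newcommand{\Om}{\Omega}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

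\begin{document}

\title[Weakly real classes and symplectic characters]{Weakly real classes and symplectic characters of finite simple orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $q$, we determine the Frobenius--Schur indicator of every irreducible complex character of $\Om^{\pm}(n,q)$ and $\POm^{\pm}(n,q)$, and we classify the real and strongly real classes of $\POm^{\pm}(n,q)$. Indicator $-1$ occurs precisely in the groups $\Om^-(4m+2,q)$ and $\POm^-(4m+2,q)$ with $m \geq 1$ and $q \equiv 3 \pmod 4$, where it is governed by the $2$-core of a partition. Real classes which are not strongly real occur precisely in these groups and in $\POm^+(4m+2,q)$ with $m \geq 1$ and $q \equiv 5 \pmod 8$. This settles a conjecture of Kim, Trefethen, and Vinroot, which is false for the last family and true otherwise, and it corrects one case of their main theorem.
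\end{abstract}

\maketitle

\section{Introduction}

An element of a group is \emph{real} if it is conjugate to its inverse, \emph{strongly real} if the conjugating element can be chosen with square $1$, and \emph{weakly real} if it is real but not strongly real. M. Wonenburger \cite{Wo66} showed that in characteristic different from $2$ all elements of an orthogonal group $\gO(V)$ are strongly real. For the commutator subgroup $\Om(V)$ one must also control the spinor norm of the conjugating element, and F. Kn\"uppel and G. Thomsen \cite{KnTh98} decided when all elements of $\Om(V)$ are strongly real. Finite fields of characteristic $2$ were treated by J. R\"am\"o \cite{Ra11}.

The parallel question for characters is whether a finite group has a \emph{symplectic} character, meaning an irreducible character with Frobenius--Schur indicator $-1$. R. Gow \cite{Gow85} proved that all indicators of $\gO^{\pm}(n,q)$ are $1$ when $q$ is odd. C. R. Vinroot \cite{Vi20} proved that all indicators of a finite simple group are $1$ exactly when all of its elements are strongly real.

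J. Kim, S. Trefethen, and C. R. Vinroot \cite{KTV} studied the groups $\Om^{\pm}(n,q)$ and $\POm^{\pm}(n,q)$ which have non-real elements. Their main theorem states that $\POm^{\pm}(4m+2,q)$ has weakly real classes exactly when the form is non-split and $q \equiv 3 \pmod 4$. They also proved that symplectic characters can occur only in this family, and left open whether they always do. They conjectured that, for all $n$ and $q$, each of $\Om^{\pm}(n,q)$ and $\POm^{\pm}(n,q)$ has a weakly real class if and only if it has a symplectic character. The real and strongly real elements of $\Om^{\pm}(n,q)$, $q$ odd, are classified in a preprint of K. Nielsen \cite{Ni}.

Here we decide the conjecture in all cases. It holds for every $\Om^{\pm}(n,q)$, and it holds for $\POm^{\pm}(n,q)$ with exactly one family of exceptions. Namely, if $q \equiv 5 \pmod 8$ and $m \geq 1$, then $\POm^+(4m+2,q)$ has a weakly real element of order $8$ but no symplectic character. This family must therefore also be excluded from the main theorem of \cite{KTV}. We deduce these statements from complete classifications for odd $q$: we list the real and the strongly real classes of $\POm^{\pm}(n,q)$, and we give the indicator of every irreducible character of $\Om^{\pm}(n,q)$ in terms of its Jordan decomposition. In particular, we list and count the symplectic characters. For even $q$ we only quote earlier work.

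The indicators come from a formula for the indicator of a Deligne--Lusztig character, which we derive from G. Lusztig's theorem on finite symmetric spaces \cite{Lu90}. A. Henderson \cite{He07} used that theorem in a similar way to obtain sums over involutions in a Weyl group. For unipotent characters, the relation between indicators and such involutions is due to Lusztig and Vogan and to Geck and Malle, see \cite{GM13}. Indicators of generic characters were studied by D. Prasad \cite{Pr98}, and the role of $2$-cores goes back to Z. Ohmori's work on unitary groups \cite{Oh96}.

The paper is arranged in the following way. Section \ref{basic} fixes notation. In Section \ref{classes} we find the cosets of $\Om(V)$ which contain an element, or an involution, inverting a given element. This gives the weakly real classes of $\Om(V)$ in Theorem \ref{OmClasses}, for which we claim no priority over \cite{Ni}. We then treat $\POm(V)$ in Theorem \ref{PClasses}, and give the counterexample in Proposition \ref{example}. In Section \ref{chars} we determine all indicators in Theorem \ref{AllInd}, with the computation for Deligne--Lusztig characters placed in the Appendix, and we decide the conjecture in Theorem \ref{Main}.

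\section{Finite orthogonal groups} \label{basic}

We refer to \cite{Gr02} for the facts in this section. Except in Theorem \ref{Main}, $q$ is a power of an odd prime $p$. Let $V$ be an $\F_q$-space of dimension $n \geq 3$ with a non-degenerate symmetric form $B$, and put $r = \lfloor n/2 \rfloor$. For $z \in \F_q^{\times}$, let $[z]=1$ if $z$ is a square and $[z]=-1$ otherwise. We put
$$ \omega = [-1] = (-1)^{(q-1)/2}, $$
and recall that $[2]=1$ if and only if $q \equiv \pm 1 \pmod 8$. We fix $i \in \overline{\F}_q$ with $i^2=-1$.

We regard the discriminant $dV$ and the spinor norm $\theta$ as taking values in $\{\pm 1\}$, so that the reflection in a vector $v$ has spinor norm $[B(v,v)]$. Then $\Om(V)$ is the kernel of
$$ \Theta = (\det, \theta): \gO(V) \longrightarrow \{\pm 1\}^2. $$
We use $\Theta$ in every dimension. It is multiplicative over orthogonal sums, and surjective in dimension at least $2$. By an \emph{involution} we mean any element with square $1$. If $x \in \gO(V)$ is an involution with $-1$-eigenspace $U$, then
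\begin{equation} \label{invol}
\Theta(x) = ((-1)^{\dim U}, dU).
\end{equation}
A split space of dimension $2k$ has discriminant $\omega^k$. The center $Z$ of $\Om(V)$ is $\{\pm I\}$ if $n$ is even and $dV=1$, and is trivial otherwise, and $\POm(V) = \Om(V)/Z$. As usual, the superscripts $+$ and $-$ refer to split and non-split forms. In dimension $4m+2$, the center is non-trivial for $\Om^+(4m+2,q)$ with $q \equiv 1 \pmod 4$ and for $\Om^-(4m+2,q)$ with $q \equiv 3 \pmod 4$.

If $-1$ is not an eigenvalue of $g \in \gO(V)$, then $\theta(g) = [\det((I+g)/2)]$ by a formula of Zassenhaus \cite{Za62}. In particular, for an isometry $y$ of an orthogonal space of dimension $2k$,
\begin{equation} \label{sqroot}
y^2=-I \quad \Longrightarrow \quad \Theta(y) = (1, [2]^k).
\end{equation}

\section{Real classes} \label{classes}

We say that $x$ \emph{inverts} $g$ if $xgx^{-1}=g^{-1}$, and that $x$ \emph{skew-inverts} $g$ if $xgx^{-1} = -g^{-1}$.

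\subsection{Preliminary results}

For $e \geq 1$, let $J_e$ have basis $v_1, \ldots, v_e$ and form $(v_j,v_k) = (-1)^j \delta_{j+k,e+1}$. This form is alternating for even $e$. For odd $e$ it is symmetric, and we rescale it so that $dJ_e=1$. Let $X$ be the nilpotent map $v_j \mapsto v_{j+1}$. Then $u_e = (1+X)(1-X)^{-1}$ is a unipotent isometry with one Jordan block. It is inverted by the involution $\rho_e: v_j \mapsto \pm(-1)^j v_j$, which multiplies the form by $(-1)^{e+1}$. For odd $e$ we choose the sign so that $\rho_e$ fixes $v_{(e+1)/2}$.

Let $g \in \gO(V)$ have semisimple part $s$ and unipotent part $u$. By \cite[IV.2]{SS70}, there is an orthogonal decomposition $V = \bigoplus_e J_e \otimes M_e$ with $u = \bigoplus_e u_e \otimes 1$, where $M_e$ is an orthogonal space for odd $e$ and a symplectic space for even $e$. Moreover $C_{\gO(V)}(u) = P \rtimes L$, where $P$ is the largest normal $p$-subgroup, and $L$ consists of the maps $\bigoplus_e 1 \otimes c_e$ with each $c_e$ an isometry. By the Schur--Zassenhaus theorem we may choose the decomposition so that $s \in L$. Thus
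\begin{equation} \label{form}
V = \bigoplus_e J_e \otimes M_e, \qquad g = \bigoplus_e u_e \otimes h_e,
\end{equation}
where each $h_e$ is a semisimple isometry of $M_e$.

For odd $e$, write $M_e = M_e^+ \oplus M_e^- \oplus M_e^0$, where $M_e^{\pm}$ is the $\pm 1$-eigenspace of $h_e$ and the sum is orthogonal. So $\dim M_e^{\pm}$ is the multiplicity of $(t \mp 1)^e$ as an elementary divisor of $g$. Let $\cM(g)$ be the list of the nonzero spaces among the $M_e^{\pm}$ with $e$ odd, and define the integers
$$ \delta(g) = \sum_{e \text{ odd}} \frac{\dim M_e^0}{2}, \qquad k(g) = \sum_{e \text{ even}} \frac{e \dim M_e}{4} + \sum_{e \text{ odd}} \left\lfloor \frac{e+1}{4} \right\rfloor \dim M_e. $$

We call an element of $\gO(V)$ \emph{standard} if it has the form $\bigoplus_e \rho_e \otimes c_e$, where $c_e$ multiplies the form on $M_e$ by $(-1)^{e+1}$. Its square is $\bigoplus_e 1 \otimes c_e^2$. It inverts or skew-inverts $g$ exactly when every $c_e$ does the same to $h_e$.

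\begin{lemma} \label{standard}
Let $g$ be as in \eqref{form}.
\begin{enumerate}
\item[(i)] We have $\Theta(g) = \prod_{e \text{ odd}} \Theta(h_e)$, and a standard element satisfies
$$ \Theta\Big(\bigoplus_e \rho_e \otimes c_e\Big) = (1, \omega^{k(g)}) \prod_{e \text{ odd}} \Theta(c_e). $$
\item[(ii)] If $x \in \gO(V)$ inverts or skew-inverts $g$, then some standard element $x'$ does the same, and satisfies $\Theta(x') = \Theta(x)$, and also $x'^2=x^2$ if $x^2 = \pm I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For even $e$, the group $1 \otimes \Sp(M_e)$ is generated by $p$-elements, so $\Theta$ is trivial on it. For odd $e$ we have $\Theta(1 \otimes c) = \Theta(c)$, since this holds for reflections $c$ by \eqref{invol} and $dJ_e=1$. This gives the first formula, and reduces the second to one choice of each $c_e$. For odd $e$ take $c_e=1$. The $-1$-eigenspace of $\rho_e \otimes 1$ is split of dimension $2\lfloor (e+1)/4 \rfloor \dim M_e$. For even $e$, let $c_e$ act as $1$ and $-1$ on two complementary totally isotropic subspaces. The $-1$-eigenspace of $\rho_e \otimes c_e$ is then split of dimension $e \dim M_e/2$. Now (i) follows from \eqref{invol}.

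In (ii), $x$ inverts $u$ and $xsx^{-1} = \pm s^{-1}$. The standard elements form a coset of $L$, normalize $L$, and invert $u$. So $x \in Px'$ for some standard $x'$, and $x'$ normalizes $P$. Then $\Theta(x)=\Theta(x')$, and the elements $x'sx'^{-1}$ and $x'^2$ of $L$ are congruent modulo $P$ to $xsx^{-1}$ and $x^2$. The claim follows since $\pm s^{-1}, \pm I \in L$ and $L \cap P = 1$.
\end{proof}

\begin{lemma} \label{semisimple}
Let $h$ be a semisimple isometry of an orthogonal or symplectic space $M$.
\begin{enumerate}
\item[(i)] Suppose $M \neq 0$ is orthogonal and $h$ has no eigenvalue $\pm 1$. Then every isometry inverting $h$ has determinant $(-1)^{\dim M/2}$, and $h$ is inverted by involutions of both spinor norms.
\item[(ii)] Suppose $h$ is skew-inverted by a map $c$ which multiplies the form by $1$ in the orthogonal case, and by $-1$ in the symplectic case. Then $c$ can be chosen to be an involution, except precisely when $M$ is symplectic, $q \equiv 3 \pmod 4$, and $t^2+1$ has odd multiplicity in the characteristic polynomial of $h$.
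\end{enumerate}
\end{lemma}
\begin{proof}
Let $f \in \F_q[t]$ be square-free and self-reciprocal with $f(\pm 1) \neq 0$, and give $K=\F_q[t]/(f)$ the automorphism with $\bar{t} = t^{-1}$. Let $\gamma \in K^{\times}$ satisfy $\bar{\gamma} = \gamma$ in the orthogonal case and $\bar{\gamma} = -\gamma$ in the symplectic case. If $\ker f(h)$ is a free $K$-module, its form is $\Tr_{K/\F_q}(\gamma H)$ for a non-degenerate Hermitian form $H$, and $H$ has an orthonormal basis. So $\ker f(h)$ is an orthogonal sum of copies of $K$, with form $\Tr(\gamma v \bar{w})$ and with $h$ acting as $t$.

In (i), $M$ is an orthogonal sum of such spaces $K$, with $\gamma=1$. Let $K^{\pm}$ be the eigenspaces of $v \mapsto \bar{v}$, each of dimension $\dim K/2$. For $z \in K^{\times}$, the isometry $v \mapsto z\bar{z}^{-1}\bar{v}$ is an involution inverting $h$. Its $-1$-eigenspace $zK^-$ has discriminant $[N_{K^+/\F_q}(z\bar{z})] \, dK^-$, which takes both values as $z$ varies. Finally, the centralizer of $h$ is a product of general linear and unitary groups, and lies in $\SO(M)$.

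In (ii), first let the roots of $f$ form one orbit under $\lambda \mapsto \lambda^q, \lambda^{-1}, -\lambda$, with $\lambda^4 \neq 1$. These roots have equal multiplicities as eigenvalues of $h$, so $\ker f(h)$ is free. Take $\gamma=1$ in the orthogonal case and $\gamma = t^2-t^{-2}$ in the symplectic case. Then the automorphism $t \mapsto -t^{-1}$ of $K$ is an involution as required. Next, $c$ interchanges the $1$- and $-1$-eigenspaces of $h$, and we may redefine it on the second as the inverse of its restriction to the first.

On the remaining space $\ker(h^2+1)$, we need $c$ to commute with $h$. In the orthogonal case take $c=1$. In the symplectic case, a suitable involution is the same as a decomposition into two totally isotropic $h$-invariant subspaces. If $q \equiv 1 \pmod 4$, the eigenspaces of $h$ give one. If $q \equiv 3 \pmod 4$, the space is Hermitian over $\F_{q^2}$, and it has such a decomposition if and only if its dimension over $\F_{q^2}$ is even.
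\end{proof}

\subsection{Reality results}

Let $\cR(g)$ be the set of values of $\Theta$ on the elements of $\gO(V)$ inverting $g$, and $\cI(g)$ the set of its values on the involutions among them. An element $g \in \Om(V)$ is real in $\Om(V)$ when $(1,1) \in \cR(g)$, and strongly real when $(1,1) \in \cI(g)$. Spinor norms of inverting involutions were first studied in \cite{KnTh98}.

\begin{proposition} \label{cosets}
Let $g \in \gO(V)$ and $b = ((-1)^{\delta(g)}, \omega^{k(g)})$. Let $D = \{(1,\pm 1)\}$ if $\delta(g)>0$, and $D=\{(1,1)\}$ otherwise. Then
$$ \cR(g) = bD \prod_{M \in \cM(g)} \Theta(\gO(M)). $$
We have $\cI(g)=\cR(g)$ unless $\delta(g)=0$ and $\cM(g)$ consists of a single plane of discriminant $1$. In that case $\cR(g) \setminus \cI(g) = \{(1,-\omega^{k(g)})\}$.
\end{proposition}
\begin{proof}
By Lemma \ref{standard}(ii) we need only consider standard elements. For even $e$, the maps $c_e$ inverting $h_e$ include an involution: in the notation of the proof of Lemma \ref{semisimple}, use $v \mapsto \bar{v}$ on each copy of $K$, and any involution with multiplier $-1$ on the $\pm 1$-eigenspaces. For odd $e$, the map $c_e$ is an arbitrary isometry on each $M_e^{\pm}$, and is described on $M_e^0$ by Lemma \ref{semisimple}(i). Lemma \ref{standard}(i) now gives $\cR(g)$. It gives the same formula for $\cI(g)$, with $\gO(M)$ replaced by its set of involutions.

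By \eqref{invol}, this replacement changes the set of values only when $\dim M=2$ and $dM=1$, and then just $(1,-1)$ is lost. In a group of order $4$, a subset of size $3$ times a subset of size at least $2$ is the whole group. The result follows.
\end{proof}

The next statement should be compared with \cite{Ni}.

\begin{theorem} \label{OmClasses}
An element $g \in \Om(V)$ is weakly real in $\Om(V)$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $\Om(V) = \Om^-(4m+2,q)$ with $q \equiv 3 \pmod 4$;
\item[(ii)] $g$ has exactly two elementary divisors with odd exponent, and they are both $(t-1)^e$ or both $(t+1)^e$, where $e \equiv 2m-1 \pmod 4$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{cosets} we may assume that $\delta(g)=0$ and that $\cM(g)$ consists of one plane $M = M_e$. Then $g$ is weakly real if and only if $dM=1$ and $\omega^{k(g)}=-1$. The summands of \eqref{form} with even index are split of dimension divisible by $4$. So $n \equiv 2 \pmod 4$, $dV=dM$, and $k(g) \equiv (n-2e)/4 \pmod 2$, which gives the claim.
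\end{proof}

We now pass to $\POm(V)$, where we may assume that $Z \neq 1$.

\begin{theorem} \label{PClasses}
Suppose $-I \in \Om(V)$, and let $g \in \Om(V)$.
\begin{enumerate}
\item[(i)] Suppose that $4 \mid n$, or that $g$ is not conjugate to $-g^{-1}$ in $\gO(V)$. Then $gZ$ is real, or strongly real, in $\POm(V)$ if and only if $g$ has the same property in $\Om(V)$.
\item[(ii)] Suppose that $n \equiv 2 \pmod 4$ and $g$ is conjugate to $-g^{-1}$ in $\gO(V)$. Then $gZ$ is real in $\POm(V)$. It is weakly real if and only if $g$ has no elementary divisor $(t \pm 1)^e$ with $e$ odd, and either
\begin{enumerate}
\item[(a)] $q \equiv \pm 3 \pmod 8$, or
\item[(b)] $q \equiv 7 \pmod 8$, and some elementary divisor $(t^2+1)^e$ of $g$ with $e$ even has odd multiplicity.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
The element $gZ$ is real when some $x \in \Om(V)$ inverts or skew-inverts $g$, and strongly real when we can also arrange that $x^2 = \pm I$.

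We first show that if $x \in \Om(V)$ inverts $g$ and $x^2=-I$, then $g$ is strongly real in $\Om(V)$. Otherwise $g$ is as in Theorem \ref{OmClasses}, so $\omega=-1$ and the sum $V'$ of the summands of \eqref{form} with even index has dimension $4k$ with $k$ odd. We may take $x$ to be standard. Its restriction to $V'$ has spinor norm $-1$ by Lemma \ref{standard}(i), and spinor norm $1$ by \eqref{sqroot}, a contradiction. This proves (i) when $g$ is not conjugate to $-g^{-1}$.

From now on, suppose that $g$ is skew-inverted by some $x_0 \in \gO(V)$. By Lemmas \ref{standard} and \ref{semisimple}(ii), we may take $x_0$ standard, with $c_e^2=1$ for odd $e$. For such $e$ we have $(h_ec_e)^2=-1$, so $\Theta(c_e) = \Theta(h_e)(1,[2]^{\dim M_e/2})$ by \eqref{sqroot}. Since $\Theta(g)=(1,1)$ and $\sum_{e \text{ odd}} \dim M_e/2 \equiv r \pmod 2$, we obtain
\begin{equation} \label{skew}
\Theta(x_0) = (1, \omega^{k(g)}[2]^r).
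\end{equation}
Also $\dim M_e^+ = \dim M_e^-$, and $\sum_{e \text{ odd}} \dim M_e^-$ is even because $\det g=1$. Hence $\delta(g) \equiv r \pmod 2$.

Let $r$ be even. Then $\Theta(x_0) = b \in \cR(g)$. The elements inverting $g$ and those skew-inverting $g$ each form a coset of $C_{\gO(V)}(g)$, so $\Theta$ takes the same values on both sets. Thus if $gZ$ is real, then $g$ is real, and so strongly real by Theorem \ref{OmClasses}. This completes (i).

Let $r$ be odd. Then $\delta(g)$ is odd, so $\Theta$ takes the value $(1,-1)$ on $C_{\gO(V)}(g)$ by Proposition \ref{cosets}. By \eqref{skew}, $gZ$ is real. If $\cM(g)$ is not empty, then $\cI(g) = \{\pm 1\}^2$ and $g$ is strongly real. So suppose $\cM(g)$ is empty, in which case no element of $\SO(V)$ inverts $g$. If $x$ skew-inverts $g$, then so does $gx$, and $(gx)^2=-x^2$. Thus $gZ$ is strongly real if and only if an involution in $\Om(V)$ skew-inverts $g$. Any involution $x \in \gO(V)$ which skew-inverts $g$ has $\Theta(x)=\Theta(gx)=(1,[2])$ by \eqref{sqroot}. So $gZ$ is strongly real if and only if $q \equiv \pm 1 \pmod 8$ and such an involution exists in $\gO(V)$. By Lemmas \ref{standard}(ii) and \ref{semisimple}(ii), this fails exactly in cases (a) and (b).
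\end{proof}

The multiplicity condition in (b) is the one which governs strong reality in finite unitary groups \cite{GSV14}. Case (a) occurs in every dimension $4m+2$, as we now verify directly.

\begin{proposition} \label{example}
Let $m \geq 1$, and give $V=\F_q^{4m+2}$ the form with Gram matrix $I$. Let $g_0$ be the block diagonal matrix formed from $2m-1$ companion matrices of $t^2+1$ and one companion matrix of $t^4+1$. Then $g_0 \in \Om(V)$. If $q \equiv \pm 3 \pmod 8$, then $g_0Z$ is a weakly real element of order $8$ in $\POm(V)$. In particular, $\POm^+(4m+2,q)$ has weakly real elements when $q \equiv 5 \pmod 8$.
\end{proposition}
\begin{proof}
The matrix $g_0$ is a signed permutation matrix with $\det g_0=1$ and $\det(I+g_0)=2^{2m}$, so $g_0 \in \Om(V)$. Also $g_0^4$ is a non-central involution. Now let $[2]=-1$.

Let $x$ act trivially on the $2$-dimensional blocks, and on the last block $\F_q[t]/(t^4+1)$ as the automorphism $t \mapsto -t^{-1}$. It fixes $1$, negates $t^2$, and interchanges $t$ and $t^3$. So $x \in \SO(V)$, and $x$ skew-inverts $g_0$. Let $y$ act as $g_0$ on the first $2$-dimensional block and trivially elsewhere. Then $y$ commutes with $g_0$, and $\Theta(y)=(1,-1)$ by \eqref{sqroot}. One of $x$ and $xy$ lies in $\Om(V)$, so $g_0Z$ is real.

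No element of $\SO(V)$ inverts $g_0$, by Lemma \ref{semisimple}(i). If $z \in \Om(V)$ skew-inverts $g_0$ and $z^2=\pm I$, then $z$ or $g_0z$ is an element of $\Om(V)$ with square $-I$. This contradicts \eqref{sqroot}.
\end{proof}

\noindent {\bf Remark.} Proposition \ref{example} contradicts the projective part of \cite[Theorem 3.5]{KTV}. In the treatment of summands of type $3$ in that proof, a polynomial whose roots are permuted by $\alpha \mapsto -\alpha^{-1}$ is taken to have even degree, which fails for $t \pm i$. By Theorems \ref{OmClasses} and \ref{PClasses}, the statement there is correct for $\Om^+(4m+2,q)$, and for $\POm^+(4m+2,q)$ when $q \equiv 1 \pmod 8$. Since $\POm^+(6,q) \cong \mathrm{PSL}(4,q)$, the case $m=1$ is also an exception to \cite[Theorem 1.1]{GiSi}.

\section{Real-valued characters} \label{chars}

Let $G=\SO(V)$. For a class function $\phi$ on $G$, put
$$ \vep(\phi) = \frac{1}{|G|} \sum_{g \in G} \phi(g^2), \qquad \ept(\phi) = \frac{1}{|G|} \sum_{g \in G} \theta(g)\phi(g^2). $$
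We also write $\vep$ for the Frobenius--Schur indicator of any other group. For $\chi \in \Irr(G)$ we have $\ept(\chi) = \langle \mathrm{Sym}^2\chi - \Lambda^2\chi, \theta \rangle$, which is $\pm 1$ if $\overline{\chi}=\theta\chi$ and is $0$ otherwise. Since $\Om(V)$ is the kernel of $\theta$ on $G$,
\begin{equation} \label{restrict}
\vep(\chi|_{\Om(V)}) = \vep(\chi) + \ept(\chi).
\end{equation}

\subsection{Preliminary results}

We recall the Jordan decomposition of characters, for which a general reference is \cite{GM20}. Bold letters denote algebraic groups, $F$ is the Frobenius map, and $\sigma(\bG) = (-1)^{\F_q\text{-rank of } \bG}$. Write $G=\bG^F$. The dual group $G^* = \bG^{*F}$ acts on a space $V^*$ of dimension $2r$. It is $\Sp(V^*)$ for odd $n$, and $\SO(V^*)$ with $V^* = V$ for even $n$.

Let $s \in G^*$ be semisimple, with $\pm 1$-eigenspaces $V^*_{\pm 1}$. Put $\bH = C^{\circ}_{\bG^*}(s)$, $H=\bH^F$, and $A=C_{G^*}(s)/H$. The group $A$ has order $2$ if $n$ is even and both $V^*_{\pm 1}$ are nonzero, and is trivial otherwise. We have
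$$ H = H_1 \times H_{-1} \times \prod_{\Gamma} H_{\Gamma}, $$
where $H_{\pm 1}$ is $\Sp(V^*_{\pm 1})$ or $\SO(V^*_{\pm 1})$. Here $\Gamma$ runs over the orbits of $\lambda \mapsto \lambda^q$ and $\lambda \mapsto \lambda^{-1}$ on $\overline{\F}_q^{\times} \setminus \{\pm 1\}$, and $H_{\Gamma}$ is a general linear or unitary group whose degree is the multiplicity of $\lambda \in \Gamma$ as an eigenvalue of $s$. So a unipotent character $\pi$ of $H$ is given by unipotent characters $\pi_{\pm 1}$ of $H_{\pm 1}$ and partitions $\mu_{\Gamma}$ of these multiplicities. We call $(s,\pi)$ a \emph{label}.

A class function is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters. All characters of $H_{\Gamma}$ are uniform. For even $n$, we call $\pi_{\pm 1}$ \emph{degenerate} if $V^*_{\pm 1}=0$ or $\pi_{\pm 1}$ is not invariant under $\gO(V^*_{\pm 1})$. Degenerate characters are uniform. They exist only if the space is split of dimension $4j$, and then their orbits under the orthogonal group are indexed by the partitions of $j$ (see \cite{Lu77}).

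For an $F$-stable maximal torus $\bT^*$ of $\bH$, let $R_{\bT^*}(s)$ be the corresponding Deligne--Lusztig character of $G$. The following is \cite[Proposition 5.1]{Lu88} (see also \cite[Section 2.6]{GM20}).

\begin{theorem} \label{Jordan}
The orbits of $\bG_{\mathrm{ad}}^F$ on $\Irr(G)$ correspond bijectively to the $G^*$-classes of labels. The orbit with label $(s,\pi)$ has $|A_{\pi}|$ elements, where $A_{\pi}$ is the stabilizer of $\pi$ in $A$, and each $\chi$ in it satisfies
$$ \langle \chi, R_{\bT^*}(s) \rangle = \sigma(\bG)\sigma(\bH) \sum_{\pi' \in A \cdot \pi} \langle \pi', R_{\bT^*}^{\bH}(1) \rangle. $$
Every constituent of $R_{\bT^*}(s)$ has a label with first entry $s$.
\end{theorem}

These orbits are the sets of constituents of restricted characters from a classical group with connected center, in which irreducible characters are determined by their multiplicities in Deligne--Lusztig characters \cite[Proposition 6.3]{DM90}. The labelling is therefore compatible with complex conjugation and with multiplication by $\theta$, which is the linear character dual to $-I \in G^*$. That is, if $\chi$ has label $(s,\pi)$, then
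\begin{equation} \label{twists}
\overline{\chi} \text{ has label } (s^{-1},\pi), \quad \text{and} \quad \theta\chi \text{ has label } (-s,\pi).
\end{equation}

We single out two kinds of labels.
\begin{enumerate}
\item[(1)] A label is \emph{exceptional} if $n \equiv 2 \pmod 4$ and both $\pi_1$ and $\pi_{-1}$ are degenerate.
\item[(2)] A label is \emph{symmetric} if $\mu_{\Gamma} = \mu_{-\Gamma}$ for all $\Gamma$, and some isometry $V_1^* \to V_{-1}^*$ carries $\pi_1$ to $\pi_{-1}$.
\end{enumerate}
For a symmetric label, let $\mu = \mu_{\{\pm i\}}$, let $a=|\mu|$, and let $c$ be the size of the $2$-core of $\mu$. The eigenvalues of $s$ other than $\pm i$ account for a dimension divisible by $4$, so $r \equiv a \equiv c \pmod 2$. We define the sign
\begin{equation} \label{kappa}
\kappa(s,\pi) = \begin{cases} \omega^{(r-c)/2} & \text{if } n=2r, \\ \omega^{(r+c)/2} & \text{if } n=2r+1. \end{cases}
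\end{equation}

The fields of values of the characters of $G$ are known \cite{SFT23}. We include a short proof of the part that we need.

\begin{lemma} \label{SOreal}
If $\chi \in \Irr(G)$ has label $(s,\pi)$, then $\vep(\chi)=0$ if the label is exceptional, and $\vep(\chi)=1$ otherwise. In the exceptional case, $\chi$ and $\overline{\chi}$ are the only characters whose labels are $\gO(V^*)$-conjugate to $(s,\pi)$.
\end{lemma}
\begin{proof}
We have $\vep(\chi) \geq 0$ by \cite[Theorem 1]{Gow85} and \cite[Lemma 5.1]{KTV}, and all elements of $G$ are real if $n \not\equiv 2 \pmod 4$ \cite{Wo66}. So let $n \equiv 2 \pmod 4$. By Lemma \ref{semisimple}(i), $s$ is inverted by some $x \in \gO(V^*)$ which is trivial on $V^*_{\pm 1}$, and $x$ fixes $\pi$. If the label is exceptional, then $\det x=-1$ and the stabilizer of $(s,\pi)$ in $\gO(V^*)$ is $H$. So $A_{\pi}=1$, and the $\gO(V^*)$-class of the label splits into the two $G^*$-classes of $(s,\pi)$ and $(s^{-1},\pi)$. Both claims follow in this case.

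Otherwise the stabilizer contains a reflection, so $\overline{\chi}$ lies in the $\bG_{\mathrm{ad}}^F$-orbit of $\chi$. We may assume this orbit has a second element $\chi'$. Let $g \in G$. If $\cM(g)$ is empty, then $C_{\bG}(g)$ is connected, as its reductive quotient is a product of general linear and symplectic groups. The class of $g$ is then stable under $\bG_{\mathrm{ad}}^F$, and $\chi(g)=\chi'(g)$. If $\cM(g)$ is not empty, then $g$ is real in $G$ by Proposition \ref{cosets}. Hence $\chi-\chi'$ is real-valued, which forces $\overline{\chi}=\chi$.
\end{proof}

\subsection{Indicator results}

The main step is the computation of the second term of \eqref{restrict}.

\begin{proposition} \label{twisted}
If $\chi \in \Irr(G)$ has label $(s,\pi)$, then $\ept(\chi) = \kappa(s,\pi)$ if the label is symmetric, and $\ept(\chi)=0$ otherwise.
\end{proposition}
\begin{proof}
Since $\bG_{\mathrm{ad}}^F$ fixes $\theta$, the number $\ept(\chi)$ depends only on the label, and we denote it by $\ept(s,\pi)$. If it is nonzero, then $\overline{\chi}=\theta\chi$, and the label is symmetric by \eqref{twists}. So let $(s,\pi)$ be symmetric, and let $S$ be the set of all $\pi'$ such that $(s,\pi')$ is symmetric. For every $\bT^*$, Theorem \ref{Jordan} gives
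$$ \sigma(\bG)\sigma(\bH) \, \ept(R_{\bT^*}(s)) = \sum_{\pi' \in S} |A_{\pi'}| \, \ept(s,\pi') \langle \pi', R_{\bT^*}^{\bH}(1) \rangle. $$
In Lemma \ref{evaluate} of the Appendix we prove the same identity with $\kappa(s,\pi')$ in place of $\ept(s,\pi')$. Let $\pi^{\sharp}$ be the orthogonal projection of $\pi$ to the uniform functions, which is a rational linear combination of the $R_{\bT^*}^{\bH}(1)$. Subtracting the two identities gives
\begin{equation} \label{positive}
\sum_{\pi' \in S} |A_{\pi'}| \big( \kappa(s,\pi') - \ept(s,\pi') \big) \langle \pi', \pi^{\sharp} \rangle = 0.
\end{equation}

We have $\langle \pi', \pi^{\sharp} \rangle = 0$ unless $\pi'$ and $\pi$ have the same partitions $\mu_{\Gamma}$, and then $\kappa(s,\pi') = \kappa(s,\pi)$. We claim that in this case $\langle \pi', \pi^{\sharp} \rangle \geq 0$. If $\pi_1$ or $\pi_1'$ is degenerate, then $\pi$ or $\pi'$ is uniform, and this number is $\langle \pi', \pi \rangle$. Otherwise every isometry $V_1^* \to V_{-1}^*$ carries $\pi_1$ to $\pi_{-1}$ and $\pi_1'$ to $\pi'_{-1}$, and so $\langle \pi', \pi^{\sharp} \rangle = \langle \pi_1', \pi_1^{\sharp} \rangle^2$. This proves the claim.

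Thus, after multiplication by $\kappa(s,\pi)$, all terms of \eqref{positive} are non-negative, and so all of them vanish. Since $\pi$ is unipotent, $\langle \pi, \pi^{\sharp} \rangle > 0$, and the result follows.
\end{proof}

We can now give the indicator of every irreducible character of $\Om(V)$, and so also of its quotient $\POm(V)$.

\begin{theorem} \label{AllInd}
Let $q$ be odd and $n \geq 3$. Let $\psi \in \Irr(\Om(V))$ lie under a character $\chi \in \Irr(\SO(V))$ with label $(s,\pi)$. Then $\vep(\psi)$ is as follows, where $\kappa = \kappa(s,\pi)$ is given by \eqref{kappa}:
$$ \begin{array}{l|cc}
 & \text{not symmetric} & \text{symmetric} \\ \hline
\text{not exceptional} & 1 & (1+\kappa)/2 \\
\text{exceptional} & 0 & \kappa
\end{array} $$
In particular, $\psi$ is symplectic if and only if $n=4m+2$, $q \equiv 3 \pmod 4$, the label is symmetric and exceptional, and the $2$-core of $\mu_{\{\pm i\}}$ has size $c \equiv 2m-1 \pmod 4$.
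\end{theorem}
\begin{proof}
If $\theta\chi \neq \chi$, then $\chi|_{\Om(V)}=\psi$. If $\theta\chi=\chi$, then $\chi|_{\Om(V)}$ is a sum of two conjugate irreducible characters, and $\vep(\chi|_{\Om(V)}) = 2\vep(\psi)$. By Lemma \ref{SOreal} and Proposition \ref{twisted}, we have $\overline{\chi}=\chi$ exactly in the first row, and $\overline{\chi}=\theta\chi$ exactly in the second column. So $\theta\chi=\chi$ if both hold, and $\theta\chi \neq \chi$ if just one holds. If neither holds, the right side of \eqref{restrict} is $0$. Each entry now follows from \eqref{restrict}.
\end{proof}

We now decide the conjecture of \cite{KTV}.

\begin{theorem} \label{Main}
Let $q$ be any prime power and $n \geq 3$, with $n$ even and $n \geq 6$ if $q$ is even. Let $Y$ be $\Om^{\pm}(n,q)$ or $\POm^{\pm}(n,q)$.
\begin{enumerate}
\item[(i)] If $Y$ is $\Om^-(4m+2,q)$ or $\POm^-(4m+2,q)$ with $q \equiv 3 \pmod 4$, then $Y$ has both weakly real classes and symplectic characters.
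\item[(ii)] If $Y = \POm^+(4m+2,q)$ with $q \equiv 5 \pmod 8$, then $Y$ has weakly real classes but no symplectic characters.
\item[(iii)] In all other cases, $Y$ has neither.
\end{enumerate}
\end{theorem}
\begin{proof}
For even $q$, there are no weakly real classes by \cite{Ra11} and the last assertion of \cite[Theorem 4.1]{KTV}, and no symplectic characters by \cite[Theorems 8.3 and 8.6]{Vi20}. So let $q$ be odd.

By Theorems \ref{OmClasses} and \ref{PClasses}, weakly real classes can occur only in (i) and (ii). They occur in (ii) by Proposition \ref{example}. In (i), where their existence is known from \cite{KTV}, the same two theorems show that a unipotent element with Jordan blocks of sizes $2m-1, 2m-1, 2, 2$ is weakly real in both groups.

For a symmetric label and even $n$, the space $V$ has type $\omega^a$ (see the end of the Appendix), and $a \equiv r \pmod 2$. So by Theorem \ref{AllInd} symplectic characters can occur only in (i), as was also shown in \cite[Theorem 5.1]{KTV}. In case (i), take $s$ to be the element $g_0$ of Proposition \ref{example}, so that $a=2m-1$. Attach the partition $(1)$ to the primitive eighth roots of unity. Let $\mu=(2m-1)$ if $m$ is odd, and $\mu=(2m-2,1)$ if $m$ is even, so that $c=1$ or $c=3$, respectively. This label is symmetric and exceptional, and gives a symplectic character $\psi$ of $\Om(V)$.

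It remains to see that $\psi$ is trivial on $Z$. For dual tori $\bT$ and $\bT^* \ni s$, the element $-I$ acts on the constituents of $R_{\bT^*}(s)$ by the value at $(-I,s)$ of the duality pairing of $\bT^F$ with $\bT^{*F}$. By the symmetry of duality, this value is $\theta(s)$, which is $1$ by Proposition \ref{example}.
\end{proof}

In case (i), both kinds of objects can be counted. Define $N_k$ and $N_k'$ by
$$ \sum_{k \geq 0} N_k x^k = \prod_{j \geq 1} \frac{1}{1-qx^j}, \qquad \sum_{k \geq 0} N'_k x^k = \prod_{j \geq 1} \frac{1}{(1-qx^j)(1-x^{2j})}. $$

\begin{proposition} \label{count}
Let $q \equiv 3 \pmod 4$ and $m \geq 1$. The number of weakly real classes of $\Om^-(4m+2,q)$ is $2\sum N_k$, summed over the odd $k$ with $1 \leq k \leq m$. The number of its symplectic characters is $\sum N'_k$, summed over those of these $k$ for which $2m+1-2k$ is a triangular number.
\end{proposition}
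\begin{proof}
In Theorem \ref{OmClasses}, write $e=2m+1-2k$. An $\gO(V)$-class as in (ii) of that theorem is given by a sign and by semisimple classes in the groups $\Sp(M_{2j})$, where $\sum_j j \dim M_{2j} = 2k$. As $\Sp(2l,q)$ has $q^l$ semisimple classes, there are $2N_k$ choices. Each class lies in $\Om(V)$ by Lemma \ref{standard}(i), and is a single $\Om(V)$-class since $\Theta$ is surjective on the centralizer.

A symplectic character has the two extensions $\chi$ and $\theta\chi=\overline{\chi}$. By Lemma \ref{SOreal}, we must therefore count the $\gO(V^*)$-classes of symmetric exceptional labels with $k=(r-c)/2$ odd. There is one $2$-core of each triangular size $c$. Fix it, and put $E(x)=\prod_j (1-x^j)^{-1}$. In the generating function for $k$, the $2$-quotient of $\mu$ contributes $E(x)^2$, and the pair $\pi_{\pm 1}$ contributes $E(x^2)$. Through $\lambda \mapsto (\lambda+\lambda^{-1})^2$, the other sets $\Gamma \cup -\Gamma$ correspond to the monic irreducible $f \in \F_q[t]$ other than $t$ and $t-4$, and each contributes $E(x^{\deg f})$. The product of $E(x^{\deg f})$ over all monic irreducible $f$ is $\prod_j (1-qx^j)^{-1}$, which gives the result.
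\end{proof}

For example, $\Om^-(6,q)$ with $q \equiv 3 \pmod 4$ has $2q$ weakly real classes and $q$ symplectic characters. For $q=3$ these characters have degrees $20$, $540$, and $560$, and only the last is a character of $\POm^-(6,3)$.

\appendix

\section{Indicators of Deligne--Lusztig characters}

Here we prove the identity used in Proposition \ref{twisted}. We rely on the following result of Lusztig \cite[Theorems 3.3 and 3.4]{Lu90}, valid for odd $q$. Let $\bC$ be a connected reductive group over $\F_q$, let $\iota$ be an automorphism of $\bC$ defined over $\F_q$ with $\iota^2=1$, and let $\bK=(\bC^{\iota})^{\circ}$. For an $F$-stable maximal torus $\bT$ with Green function $Q_{\bT}^{\bC}$,
\begin{equation} \label{lusztig}
\sum_{v \in \bK^F \text{ unipotent}} Q_{\bT}^{\bC}(v) = \frac{1}{|\bT^F|} \sum_h \sigma(\bT) \, \sigma\big(C_{\bC}((h^{-1}\bT h \cap \bK)^{\circ})\big),
\end{equation}
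where $h$ runs over the elements of $\bC^F$ such that $h^{-1}\bT h$ is $\iota$-stable. For $\iota=1$, this is the classical fact that the left side is $|\bC^F|/|\bT^F|$.

In the first lemma, $\bG$ may be any connected reductive group over $\F_q$ with $q$ odd, and $\theta$ any linear character of $\bG^F$ with $\theta^2=1$.

\begin{lemma} \label{DL}
Let $\bT$ be an $F$-stable maximal torus of $\bG$ with Weyl group $W$, and let $\alpha \in \Irr(\bT^F)$. For $w \in W^F$, choose a representative $\dot{w} \in N_{\bG}(\bT)^F$, and put $\bL_w = C_{\bG}((\bT^w)^{\circ})$. Then
$$ \ept(R_{\bT}^{\bG}(\alpha)) = \sum_w \sigma(\bT)\sigma(\bL_w) \, \theta(\dot{w}) \, \alpha(\dot{w}^2), $$
summed over the $w \in W^F$ with $w^2=1$ and $\alpha \cdot {}^w\alpha = \theta|_{\bT^F}$.
\end{lemma}
\begin{proof}
Write $g=zv$ with $z$ semisimple and $v \in C_{\bG}^{\circ}(z)^F$ unipotent. Then $\theta(g)=\theta(z)$, and for fixed $z$ the map $v \mapsto v^2$ permutes the possible $v$. Put $\bC_z = C^{\circ}_{\bG}(z^2)$. We apply the character formula \cite[Theorem 4.2]{DL76} to $z^2v$, and conjugate $z^2$ into $\bT$, to obtain
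$$ \ept(R_{\bT}^{\bG}(\alpha)) = \sum_{z \in \bG^F, \, z^2 \in \bT} \frac{\theta(z)\alpha(z^2)}{|\bC_z^F|} \sum_{v \in C^{\circ}_{\bG}(z)^F \text{ unipotent}} Q_{\bT}^{\bC_z}(v). $$
Evaluate the inner sum by \eqref{lusztig}, with $\iota$ the conjugation by $z$ on $\bC_z$, and substitute $x=hzh^{-1}$. Then $x$ normalizes $\bT$, $x^2=z^2$, and $\theta(x)=\theta(z)$. Each $x$ arises from $|\bC_x^F|$ pairs $(z,h)$. Writing $w$ for the image of $x$ in $W$, we find
$$ \ept(R_{\bT}^{\bG}(\alpha)) = \frac{1}{|\bT^F|} \sum_{x \in N_{\bG}(\bT)^F, \, x^2 \in \bT} \theta(x)\alpha(x^2) \, \sigma(\bT) \, \sigma(\bC_x \cap \bL_w). $$

The roots of $\bL_w$ are the roots $\beta$ with $w\beta=-\beta$. For such $\beta$, the element $x$ acts on the subgroup generated by the root groups of $\pm\beta$ as an element of $\mathrm{PGL}_2$ which inverts a maximal torus, and so with order $2$. Thus $\beta(x^2)=1$, and $\bL_w \subseteq \bC_x$. Finally, write $x=t\dot{w}$ with $t \in \bT^F$, so that $x^2 = t \cdot {}^wt \cdot \dot{w}^2$, and sum over $t$.
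\end{proof}

We return to $G=\SO(V)$ and the notation of Section \ref{chars}. Let $\pm\xi_1, \ldots, \pm\xi_r$ be the weights of $\bT^*$ on its natural module, and call each pair $\pm\xi_j$ a \emph{coordinate}. The map $F$ acts on the weights as $qy$ for a signed permutation $y$, so that
\begin{equation} \label{frob}
(y\xi)(s)^q = \xi(s) \quad \text{for every weight } \xi.
\end{equation}
Let $\cW$ be the set of signed permutations $w$ such that
$$ w^2=1, \qquad wy=yw, \qquad (w\xi)(s) = -\xi(s)^{-1} \text{ for every weight } \xi. $$
The last condition rules out $w\xi=-\xi$. So $w$ is the product of the commuting reflections in the nonzero roots $\pm(\xi-w\xi)$, and it lies in the Weyl group for either parity of $n$. Let $\ell(w)$ be the number of these reflections, and let $y_w$ be the permutation induced by $y$ on the $2\ell(w)$ coordinates moved by $w$.

\begin{lemma} \label{signs}
We have $\ept(R_{\bT^*}(s)) = \sum_{w \in \cW} \omega^{\ell(w)} \sgn(y_w)$.
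\end{lemma}
\begin{proof}
Let $(\bT,\alpha)$ be dual to $(\bT^*,s)$. Since $\theta$ is dual to $-I$, the sum in Lemma \ref{DL} is over $\cW$. The only roots of $\bG^*$ negated by $w \in \cW$ are those of the form $\beta=\xi-w\xi$. So $\bL_w$ has $\ell(w)$ simple factors, of type $A_1$, with the $\beta$ as coroots.

Consider an $F$-orbit of $d$ such factors, and write $y^d\beta=\eta\beta$ with $\eta=\pm 1$. The orbit gives a homomorphism $\SL(2,q^d) \to G$, under which $\bT^F$ pulls back to a cyclic torus of order $q^d-\eta$. It contributes the factor $\eta$ to $\sigma(\bT)\sigma(\bL_w)$. We take $\dot{w}$ to be the product, over the orbits, of the images of representatives in $\SL(2,q^d)$ of the non-trivial Weyl group element. Then $\theta(\dot{w})=1$, and each representative has square $-I$. By duality, the pullback of $\alpha$ to the cyclic torus has the same order as $\beta(s)=-\lambda^2$, where $\lambda=\xi(s)$. Its value at $-I$ is therefore $(-\lambda^2)^{(q^d-\eta)/2}$, read as a sign. The total contribution of the orbit is
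$$ \eta \, (-1)^{(q^d-\eta)/2} \lambda^{q^d-\eta} = \omega^d \lambda^{q^d-\eta}. $$

If $y^d\xi = \pm\xi$, then $y^d\xi=\eta\xi$, and \eqref{frob} gives $\lambda^{q^d-\eta}=1$. In this case $y$ has two cycles of length $d$ on the $2d$ coordinates involved. Otherwise $y^d\xi=-\eta \, w\xi$, and \eqref{frob} gives $\lambda^{q^d-\eta}=-1$. In this case $y$ has one cycle of length $2d$. So $\lambda^{q^d-\eta}$ is always the sign of $y$ on these coordinates.
\end{proof}

\begin{lemma} \label{evaluate}
Suppose that the set $S$ of all $\pi$ such that $(s,\pi)$ is symmetric is not empty. Then
$$ \sigma(\bG)\sigma(\bH) \, \ept(R_{\bT^*}(s)) = \sum_{\pi \in S} |A_{\pi}| \, \kappa(s,\pi) \langle \pi, R_{\bT^*}^{\bH}(1) \rangle. $$
\end{lemma}
\begin{proof}
In this proof we also allow $\Gamma=\{1\}$ and $\Gamma=\{-1\}$. Group the coordinates by the set $\Delta=\Gamma \cup -\Gamma$ which contains $\xi(s)$, and let $r_{\Delta}$ be the number of coordinates for $\Delta$. Both $y$ and the elements of $\cW$ preserve this grouping. So the sum in Lemma \ref{signs} is a product of sums $\Sigma_{\Delta}$ of the same form. Likewise $V^*$ is a sum of spaces $V^*_{\Delta}$, $\bH$ is a product of groups $\bH_{\Delta}$, and $R_{\bT^*}^{\bH}(1)$ is a product of virtual characters $R_{\Delta}$, and similarly with $\Gamma$ in place of $\Delta$. There are three cases.

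\emph{Case 1: $\Delta=\{\pm i\}$.} Here $H_{\Delta}$ is $\GL(a,q)$ if $\omega=1$, and $\mathrm{U}(a,q)$ if $\omega=-1$. Choose signs so that $\xi_j(s)=i$ on these coordinates. Then $y=\omega y_0$ with $y_0 \in S_a$, and $w$ runs over the involutions of $S_a$ commuting with $y_0$. The sum of $\sgn(y_w)$ over those with $\ell(w)=\ell$ is the value at $y_0$ of the character induced from $\sgn \times 1$ on $(S_2 \wr S_{\ell}) \times S_{a-2\ell}$, where $\sgn$ is restricted from $S_{2\ell}$. By \cite{IRS90}, this character is the sum of the irreducible characters $\chi^{\mu}$ of $S_a$ such that $\mu$ has exactly $a-2\ell$ columns of odd length. Let $\mu'$ be the conjugate partition, and put $\nu(\mu)=\sum_j \binom{\mu'_j}{2}$. For these $\mu$ we have $\ell=\sum_j \lfloor \mu_j'/2 \rfloor \equiv \nu(\mu) \pmod 2$. Hence
$$ \Sigma_{\Delta} = \sum_{\mu} \omega^{\nu(\mu)} \chi^{\mu}(y_0). $$
The degree of the unipotent character $\pi_{\mu}$ of $\GL(a,q)$ is a polynomial in $q$ of degree $\binom{a}{2}-\nu(\mu')$. By the description of unipotent characters in type $A$ \cite[Section 4.3]{GM20},
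$$ \langle \pi_{\mu}, R_{\Delta} \rangle = \omega^{\binom{a}{2}-\nu(\mu')} \chi^{\mu}(y_0), \qquad \sigma(\bH_{\Delta}) = (-\omega)^a \omega^{\binom{a}{2}}. $$
The $a$ hook lengths of $\mu$ have sum $a+\nu(\mu)+\nu(\mu')$. So $\nu(\mu)+\nu(\mu')$ has the parity of the number of even hook lengths, which is $(a-c)/2$ when the $2$-core of $\mu$ has size $c$. Therefore
\begin{equation} \label{case1}
\sigma(\bH_{\Delta}) \Sigma_{\Delta} = (-\omega)^a \sum_{\mu} \omega^{(a-c)/2} \langle \pi_{\mu}, R_{\Delta} \rangle.
\end{equation}

\emph{Case 2: $\Gamma \neq -\Gamma$.} Since $S$ is not empty, $\bH_{\Gamma} \cong \bH_{-\Gamma}$ over $\F_q$, and $\sigma(\bH_{\Delta})=1$. Each $w$ matches the coordinates for $\Gamma$ with those for $-\Gamma$, compatibly with $y$. So $\sgn(y_w)=1$ and $\ell(w)=r_{\Delta}/2$, and it remains to count the $w$.

The isometries $\tau: V^*_{-\Gamma} \to V^*_{\Gamma}$ carrying $s$ to $-s^{-1}$ form one orbit under $H_{\Gamma}$, except that they form two if $\Delta=\{\pm 1\}$, $n$ is even, and $V_1^* \neq 0$. By Lang's theorem, the elements $w$ correspond to those $\tau$ which carry the factor $\bT^*_{-\Gamma}$ of $\bT^*$ to $\bT^*_{\Gamma}$, taken modulo $\bT_{\Gamma}^{*F}$. By the orthogonality relations \cite[Theorem 6.8]{DL76}, their number is $\sum_{\tau} \langle R_{\Gamma}, {}^{\tau}R_{-\Gamma} \rangle$, where $\tau$ now runs over orbit representatives. Expanding in unipotent characters gives
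\begin{equation} \label{case2}
\sigma(\bH_{\Delta}) \Sigma_{\Delta} = \omega^{r_{\Delta}/2} \sum_{\tau} \sum_{\phi} \langle {}^{\tau}\phi \times \phi, R_{\Delta} \rangle,
\end{equation}
with $\phi$ running over the unipotent characters of $H_{-\Gamma}$. The characters ${}^{\tau}\phi \times \phi$ are exactly the components on $H_{\Delta}$ allowed in a symmetric label. Each occurs once, except that it occurs twice if $\Delta=\{\pm 1\}$, $n$ is even, and $\phi$ is not degenerate. This is precisely the case in which $|A_{\pi}|=2$.

\emph{Case 3: $\Gamma=-\Gamma \neq \{\pm i\}$.} Let $\lambda \in \Gamma$. The Galois group of $\F_q(\lambda)$ has at most one element of order $2$, and $-\lambda \neq \lambda^{-1}$. It follows that $\lambda^{-1}$ is not a Galois conjugate of $\lambda$, that $\lambda$ has even degree $2d$, and that $\lambda^{q^d}$ is $-\lambda$ or $-\lambda^{-1}$. So $H_{\Delta}=\GL(l,q^{2d})$ for some $l$, with $r_{\Delta}=2dl$ and $\sigma(\bH_{\Delta})=(-1)^l$.

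Choose signs so that each $\xi_j(s)$ is a Galois conjugate of $\lambda$. Then $y$ permutes the $\xi_j$, and $y^{2d}$ induces a permutation $y_0 \in S_l$ of those with $\xi_j(s)=\lambda$. We have $w=\pm y^d x$, where the sign depends only on $\Gamma$, and $x$ commutes with $y$ and preserves the values $\xi_j(s)$. Such an $x$ is given by an element $x_0 \in C_{S_l}(y_0)$, and $w^2=1$ means $x_0^2=y_0^{-1}$. The number of $w$ is thus the number of square roots of $y_0^{-1}$ in $S_l$, which is $\sum_{\mu} \chi^{\mu}(y_0)$. If one exists, then $y_0$ is even. As $y$ and $y_0$ have the same number of cycles, we then get $\sgn(y_w)=(-1)^l$. Hence
\begin{equation} \label{case3}
\sigma(\bH_{\Delta}) \Sigma_{\Delta} = \omega^{r_{\Delta}/2} \sum_{\mu} \langle \pi_{\mu}, R_{\Delta} \rangle.
\end{equation}

Multiplying \eqref{case1}, \eqref{case2}, and \eqref{case3} over all $\Delta$, we obtain
$$ \sigma(\bH) \, \ept(R_{\bT^*}(s)) = (-\omega)^a \sum_{\pi \in S} |A_{\pi}| \, \omega^{(r-c)/2} \langle \pi, R_{\bT^*}^{\bH}(1) \rangle. $$
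Recall that $r \equiv a \equiv c \pmod 2$. If $n$ is odd, then $\sigma(\bG)=(-1)^r$, and $\sigma(\bG)(-\omega)^a=\omega^c$. If $n$ is even, then $V^*_{\Delta}$ is split in Cases 2 and 3, and has type $\omega^a$ in Case 1. So $V$ has type $\omega^a$, and $\sigma(\bG)=(-1)^r\omega^a=(-\omega)^a$. For either parity, the resulting sign is $\kappa(s,\pi)$.
\end{proof}

\end{document}
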